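# The vanishing discount limit by a single convex combination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ishii, Mitake and Tran proved that the solutions of convex, degenerate elliptic discounted equations converge, after normalization, as the discount vanishes. They treated state constraint, Dirichlet and Neumann conditions by constructing viscosity Mather measures for each. We give one direct proof for all three conditions, under fewer hypotheses. It uses no measures, duality or optimal trajectories. Instead, the comparison principle is applied to a convex combination of a cluster point and a discounted solution. In a separate section we also give a short proof of their representation formulas.

## 1. Introduction

### 1.1. The theorem

Let $\Omega\subset\mathbb R^n$ be bounded, open and connected. Write $F[u]=F(x,Du,D^2u)$, and let $\|\cdot\|$ be the supremum norm. For $\lambda>0$ we consider
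$$
\lambda u+F[u]=0\quad\text{in }\Omega \tag{P$_\lambda$}
$$
with one of three boundary conditions: the state constraint (S), the Dirichlet condition $u=g$ (D), or the Neumann condition $\gamma\cdot Du=g$ (N). The function $g$ and the vector field $\gamma$ are continuous on $\partial\Omega$. In case (S) we put $g=0$.

We use the notion of solution of [8]. All sub- and supersolutions belong to $C(\overline\Omega)$, test functions are $C^2$, and extrema are relative to $\overline\Omega$. For $u,f\in C(\overline\Omega)$, the notation $F[u]\le f$ means that $F[\varphi](x)\le f(x)$ whenever $u-\varphi$ has a local maximum at $x\in\overline\Omega$, unless $x$ is an exempt boundary point. The notation $F[u]\ge f$ is defined likewise with local minima. The exempt boundary points are as follows.

| Case | Exempt for $F[u]\le f$ | Exempt for $F[u]\ge f$ |
|---|---|---|
| (S) | all | none |
| (D) | all | those where $u\ge g$ |
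| (N) | those where $\gamma\cdot D\varphi\le g$ | those where $\gamma\cdot D\varphi\ge g$ |

A *supersolution* of $F[u]=f$ satisfies $F[u]\ge f$. A *subsolution* satisfies $F[u]\le f$ and, in case (D), also $u\le g$ on $\partial\Omega$. A *solution* is both. For (P$_\lambda$) one takes $f=-\lambda u$.

Our hypotheses are:

* **(H1)** $F:\overline\Omega\times\mathbb R^n\times\mathbb S^n\to\mathbb R$ is continuous, degenerate elliptic, and convex in $(p,X)$.
* **(H2)** For each $\lambda>0$, (P$_\lambda$) has a solution $v_\lambda$, and every subsolution of (P$_\lambda$) lies below every supersolution.
* **(H3)** The family $\{v_\lambda\}_{0<\lambda\le1}$ is equicontinuous on $\overline\Omega$.

The ergodic problem (E$_c$) is $F[w]=c$ with the given boundary condition. There is one modification in case (D): only $c\ge0$ is allowed, and for $c>0$ the boundary condition of (E$_c$) is (S).

**Theorem 1.** *Assume (H1)–(H3). In each of the three cases there is exactly one $c$ for which (E$_c$) has a solution. As $\lambda\to0$, the whole family*
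$$
u_\lambda:=v_\lambda+c/\lambda
$$
*converges uniformly on $\overline\Omega$ to a solution of (E$_c$).*

This contains the three main theorems of Ishii, Mitake and Tran [8, Theorems 3.7, 4.12 and 5.9]. Indeed, their conditions (F1) and (F2) imply (H1), and their (EC) implies (H3). Hypothesis (H2) follows from their (CPS) and (SLS), from (CPD) and (SLD), or from (CPN$_{\rm loc}$) applied to all of $\overline\Omega$ and (SLN). The constant $c$ is their $c_{\rm S}$, $c_{\rm D}$ or $c_{\rm N}$.

### 1.2. Previous proofs

Convergence along subsequences goes back to Lions, Papanicolaou and Varadhan [10]. The difficulty is that (E$_c$) may have many solutions, even modulo constants.

Davini, Fathi, Iturriaga and Zavidovique [3] proved convergence of the whole family for convex first-order equations on closed manifolds. They used Mather measures obtained from minimizing curves. The first-order Neumann problem was treated in [1], and degenerate viscous equations were treated by the adjoint method in [11]. Without convexity, convergence can fail [14].

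Fully nonlinear equations were treated by Ishii, Mitake and Tran, on the torus in [7] and in bounded domains in [8]. For each boundary condition, they first represent $\lambda v_\lambda(z)$ as a minimum over measures, using Sion's minimax theorem. They then pass to the limit in the minimizing measures and compare cluster points by integration.

The closest later simplifications that I know are these.

* Ishii and Siconolfi [9] replaced the minimax theorem by Hahn–Banach separation, for first-order equations in $\mathbb R^n$. Davini and Ishii [4] use this approach for nonlocal equations on the torus.
* Ni and Zavidovique [12] recently gave a short proof of the first-order theorem of [3], using time averages along truncated calibrated curves.

Both approaches still obtain convergence by constructing measures and passing to a limiting Mather measure.

### 1.3. What is new

We show that every cluster point $w$ of $u_\lambda$ satisfies
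$$
\liminf_{\lambda\to0}u_\lambda\ \ge\ w-\|w-u_\delta\|\qquad\text{for every }\delta>0. \tag{1}
$$
Convergence follows at once. To see the reason for (1), take $c=0$ and $\lambda<\delta$. By convexity,
$$
U=\Big(1-\frac\lambda\delta\Big)w+\frac\lambda\delta\,u_\delta
\qquad\text{satisfies}\qquad F[U]\le-\lambda u_\delta .
$$
Hence $U-\|U-u_\delta\|$ is a subsolution of (P$_\lambda$), and so lies below $u_\lambda$. Finally, $U\to w$ as $\lambda\to0$.

This calculation replaces all the measure theory and duality in the earlier proofs. I know of no earlier proof without measures for general convex $F$, even in the first-order periodic case.

The proof also dispenses with several assumptions used in [8]: the Bellman representation with a coercive running cost, the local comparison principles, and comparison for perturbed data.

Section 2 is the complete proof of Theorem 1. The representation formulas of [8] are not needed for it. Since they are results of [8] in their own right, Section 3 proves them too.

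## 2. Proof of Theorem 1

We use three elementary facts.

**(a)** Adding a constant $k$ to $u$ preserves $F[u]\le f$. It also preserves $F[u]\ge f$, provided that $k\ge0$ in case (D).

**(b)** A supersolution for (S) is a supersolution for (D). The converse holds if $u<g$ on $\partial\Omega$.

**(c)** Sub- and supersolutions of $F[u]=f$ are stable under uniform convergence of $u$ and $f$.

The first two are read off from the table. The third is the usual stability property [2]. If $u_j\to u$ uniformly, a strict local extremum point of $u-\varphi$ is a limit of local extremum points of $u_j-\varphi$, and all conditions in the definition pass to the limit.

The first lemma is the classical compactness argument, as in [10, 8]. It does not use convexity. *Cluster point* always means a uniform limit along a sequence $\lambda_j\to0$.

**Lemma 2.** *There is exactly one $c$ for which (E$_c$) has a solution. It is the least $d$, with $d\ge0$ in case (D), such that $F[w]\le d$ for some $w$. The family $\{u_\lambda\}_{0<\lambda\le1}$ is relatively compact in $C(\overline\Omega)$, and its cluster points solve (E$_c$).*

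*Proof.* By (a), the functions $v_1\pm(1+1/\lambda)\|v_1\|$ are a supersolution and a subsolution of (P$_\lambda$). So $\|\lambda v_\lambda\|\le3\|v_1\|$ for $\lambda\le1$. Since $\overline\Omega$ is compact and connected, (H3) bounds the oscillation of $v_\lambda$. By the Arzelà–Ascoli theorem there are $\lambda_j\to0$, a function $w$ and a constant $c$ such that, with $k_j=\min v_{\lambda_j}$,
$$
v_{\lambda_j}-k_j\to w,\qquad \lambda_jv_{\lambda_j}\to-c\qquad\text{uniformly.}
$$
In cases (S) and (N), $w$ solves (E$_c$) by (a) and (c).

In case (D) we have $k_j\le\min g$, so $c\ge0$. If a subsequence of $k_j$ has a finite limit $k$, then $c=0$ and $w+k$ solves (E$_0$). Otherwise $v_{\lambda_j}\to-\infty$ uniformly, and by (a)–(c) the function $w$ solves $F[w]=c$ with condition (S). If $c>0$, this is (E$_c$). If $c=0$, then $w-\|w\|-\|g\|$ solves (E$_0$), by (b). This proves existence.

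Now let $F[w]\le d$, where $w$ is arbitrary and $d\ge0$ in case (D). Put $K=\|w\|+\|g\|$. Then $w-K-d/\lambda$ is a subsolution of (P$_\lambda$), so
$$
v_\lambda+d/\lambda\ge w-K. \tag{2}
$$
If $w$ solves (E$_d$), then $w+K-d/\lambda$ is a supersolution by (a) and (b), so also $v_\lambda+d/\lambda\le w+K$.

Taking $d=c$ shows that $u_\lambda$ is uniformly bounded, and hence relatively compact by (H3). It also shows that $c=-\lim\lambda v_\lambda$, so $c$ is unique. Multiplying (2) by $\lambda$ and letting $\lambda\to0$ gives $d\ge c$.

Finally, $F[u_\lambda]=c-\lambda u_\lambda$ holds with the boundary condition of (E$_c$) for all small $\lambda$. In case (D) with $c>0$, this follows from (b), because $v_\lambda\to-\infty$. By (c), cluster points solve (E$_c$). ∎

The second lemma justifies the convex combination in the viscosity sense. Turning a test function into a local supersolution is a device from [8, Lemma 5.3]. We combine it with the gluing step of Perron's method [6], so that only the global comparison in (H2) is needed.

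**Lemma 3.** *Let $F[w]\le c$, $\delta>0$ and $0<t<1$. Then $U=(1-t)w+tv_\delta$ satisfies*
$$
F[U]\le h:=(1-t)c-t\delta v_\delta .
$$

*Proof.* Suppose that $U-\varphi$ has a local maximum at a non-exempt point $x_0$, and that $F[\varphi](x_0)>h(x_0)$. After adding $|x-x_0|^4$ and a constant to $\varphi$, we may assume that the maximum is strict and equals $0$. Choose a small open ball $B$ centered at $x_0$, and then a small $\eta>0$, so that:

1. $U\le\varphi$ and $F[\varphi]\ge h+t\delta\eta$ on $B\cap\overline\Omega$;
2. $\varphi-U>t\eta$ on $\partial B\cap\overline\Omega$;
3. either $\overline B\subset\Omega$, or we are in case (N) and $\gamma\cdot D\varphi\ge g$ on $B\cap\partial\Omega$.

Put
$$
W=\frac{\varphi-(1-t)w}{t}-\eta=v_\delta+\frac{\varphi-U}{t}-\eta .
$$
Then $W\ge v_\delta-\eta$ on $B\cap\overline\Omega$, with equality at $x_0$, and $W>v_\delta$ on $\partial B\cap\overline\Omega$.

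We claim that $W$ is a supersolution of (P$_\delta$) in $B\cap\overline\Omega$. Let $W-\xi$ have a local minimum at a point $y$ of this set. Define the test function $\zeta$ by $\varphi=(1-t)\zeta+t\xi$. Then $w-\zeta$ has a local maximum at $y$. If $F[\zeta](y)\le c$, convexity gives, at $y$,
$$
tF[\xi]\ge F[\varphi]-(1-t)F[\zeta]\ge-t\delta(v_\delta-\eta)\ge-t\delta W .
$$
Otherwise we are in case (N), with $y\in\partial\Omega$ and $\gamma\cdot D\zeta\le g$ at $y$. Then property 3 gives $\gamma\cdot D\xi\ge g$ at $y$. This proves the claim.

Let $\tilde v=\min(v_\delta,W)$ in $B\cap\overline\Omega$, and $\tilde v=v_\delta$ elsewhere. This function is continuous, by property 2. It is also a supersolution of (P$_\delta$). Indeed, at a point where $\tilde v=v_\delta$, a test function touching $\tilde v$ from below also touches $v_\delta$ from below. Near any other point, $\tilde v=W$.

But $\tilde v(x_0)<v_\delta(x_0)$, which contradicts (H2). ∎

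**Proof of Theorem 1.** By Lemma 2, it suffices to show that $u_\lambda$ has only one cluster point. Let $w$ be a cluster point and fix $\delta>0$. For $0<\lambda<\delta$ put
$$
U_\lambda=\Big(1-\frac\lambda\delta\Big)w+\frac\lambda\delta\,v_\delta,
\qquad
V_\lambda=U_\lambda-\|U_\lambda-u_\delta\|-\frac c\lambda .
$$
Then $V_\lambda\le u_\delta-c/\lambda$. Lemma 3 with $t=\lambda/\delta$ therefore gives
$$
F[V_\lambda]\le\Big(1-\frac\lambda\delta\Big)c-\lambda v_\delta=c-\lambda u_\delta\le-\lambda V_\lambda .
$$
In case (D) we also have $V_\lambda\le g$ on $\partial\Omega$ for small $\lambda$. If $c=0$, this holds because $w\le g$ and $v_\delta\le g$ there. If $c>0$, it holds because $V_\lambda\to-\infty$ uniformly.

So for small $\lambda$ the function $V_\lambda$ is a subsolution of (P$_\lambda$). By (H2), $V_\lambda\le v_\lambda$, that is,
$$
u_\lambda\ge U_\lambda-\|U_\lambda-u_\delta\| .
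$$
Since $U_\lambda\to w$ uniformly as $\lambda\to0$, this proves (1).

Now let $\delta\to0$ along a sequence for which $u_\delta\to w$. We obtain $\liminf_{\lambda\to0}u_\lambda\ge w$. Thus every cluster point $w'$ satisfies $w'\ge w$. Exchanging the roles of $w$ and $w'$ gives $w'=w$. ∎

**Remark.** With the boundary clauses deleted, the same proof applies on the torus, the setting of [7].

## 3. The representation formulas

We now derive the representation formulas of [8] for the three boundary conditions together. As in [9, 4], we use Hahn–Banach separation. We separate in $C(\overline\Omega)\times C(\partial\Omega)$ and introduce the control variable only afterwards. This avoids the truncations of the control set and of the data made in [8].

In this section we add the following hypotheses, both of which are assumed for these formulas in [8].

**(H4)** The operator has the form
$$
F(x,p,X)=\sup_{\alpha\in\mathcal A}\big(-\operatorname{tr}(a(x,\alpha)X)-b(x,\alpha)\cdot p-L(x,\alpha)\big).
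$$
Here $\mathcal A$ is a nonempty, $\sigma$-compact, locally compact metric space. The coefficients $a\ge0$, $b$ and $L$ are continuous on $\overline\Omega\times\mathcal A$, and $L$ has compact sublevel sets. In case (N), $\partial\Omega$ is $C^1$ and $\gamma\cdot\mathbf n>0$, where $\mathbf n$ is the outer normal.

**(H5)** (Local comparison.) Let $B$ be an open ball, with $\overline B\subset\Omega$ in cases (S) and (D), and let $\chi\in C(\overline\Omega)$ and $\psi\in C(\partial\Omega)$. Suppose that $u$ and $W$ are a subsolution and a supersolution of $u+F[u]=\chi$ in $B\cap\Omega$, with $\gamma\cdot Du=\psi$ on $B\cap\partial\Omega$ in case (N). If $u\le W$ on $\partial B\cap\overline\Omega$, then $u\le W$ in $B\cap\overline\Omega$.

Fix $z\in\overline\Omega$ and $\lambda\ge0$. Let $\mathcal F_\lambda$ be the set of triples of continuous functions $(u,\chi,\psi)$ such that $u$ is a subsolution of $\lambda u+F[u]=\chi$ with boundary datum $\psi$ in place of $g$. In case (S), $\psi$ is arbitrary.

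Put $\theta=1/\lambda$ in case (D) with $\lambda>0$, and $\theta=0$ otherwise. Write $\langle\mu,f\rangle=\int f\,d\mu$, and $|\mu|$ for the total mass. Consider finite nonnegative Borel measures $\mu$ on $\overline\Omega\times\mathcal A$ and $\nu$ on $\partial\Omega$, with $L\in L^1(\mu)$. We call the pair $(\mu,\nu)$ *admissible* if $|\mu|+\theta|\nu|=1$ and
$$
\lambda u(z)\le\langle\mu,L+\chi\rangle+\langle\nu,\psi\rangle
\qquad\text{for all }(u,\chi,\psi)\in\mathcal F_\lambda. \tag{3}
$$
In case (S), this forces $\nu=0$. The *cost* of the pair is $\langle\mu,L\rangle+\langle\nu,g\rangle$.

**Theorem 4.** *Assume (H1), (H4) and (H5).*

1. *If $\lambda>0$ and (H2) holds for this $\lambda$, then the minimum cost of an admissible pair exists and equals $\lambda v_\lambda(z)$.*
2. *If $\lambda=0$ and (H2), (H3) hold, then in cases (S) and (N) the minimum cost exists and equals $-c$.*
3. *In case (D), under (H2) and (H3), $-c$ is the minimum of $\langle\mu,L\rangle$ over all $\mu\ge0$ such that $|\mu|\le1$, $L\in L^1(\mu)$, and $\langle\mu,L+\chi\rangle\ge0$ whenever $F[u]\le\chi$. If $c>0$, a probability measure attains the minimum.*

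These are the formulas of [8, Theorem 3.3, Corollary 3.5, Theorems 4.6, 4.10 and 5.5]. There the constraint is written for running costs $sL+\chi$ with $s>0$. The corresponding operator is $sF[u/s]-\chi$, so division by $s$ reduces that constraint to (3). The pair $(\mu_1,\mu_2)$ of [8] is $(\mu,\nu)$ in case (N), and $(\mu,\nu/\lambda)$ in case (D).

*Proof.* We prove parts 1 and 2 together. If $\lambda>0$, let $v=v_\lambda$ and $\kappa=0$. If $\lambda=0$, let $\kappa=c$ and choose $v$ with $F[v]\le c$. The claimed minimum is
$$
e=\lambda v(z)-\kappa .
$$
Inserting $(v,\kappa,g)\in\mathcal F_\lambda$ in (3) shows that every admissible pair has cost at least $e$. We construct one with cost $e$.

Note first that smooth classical subsolutions are subsolutions. In $\Omega$ this follows from ellipticity. At the boundary in case (N), it holds because $-\gamma$ points inward, so that $\gamma\cdot D(u-\varphi)\ge0$ at a boundary maximum of $u-\varphi$.

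*Step 1: $\mathcal F_\lambda$ is convex.* By absorbing $\lambda u$ into $\chi$, we may take $\lambda=0$ in this step. Let $(U,h,\psi)$ be the combination of $(u_0,\chi_0,\psi_0)$ and $(u_1,\chi_1,\psi_1)$ in $\mathcal F_0$ with weights $1-t$ and $t$, where $0<t<1$. The pointwise Dirichlet inequality is clearly preserved.

If $F[U]\le h$ fails, choose $\varphi$, $B$ and $\eta$ as in the proof of Lemma 3, with $\delta=1$ and with $\psi$ in place of $g$. Put $W=u_1+(\varphi-U)/t-\eta$. The same computation, with $u_0$ in place of $w$, shows that at a local minimum of $W-\xi$ in $B\cap\overline\Omega$ either
$$
F[\xi]\ge\chi_1+\eta\ge\chi_1+u_1-W,
$$
or the point is a Neumann boundary point with $\gamma\cdot D\xi\ge\psi_1$.

Thus $u_1$ and $W$ are a subsolution and a supersolution of $u+F[u]=u_1+\chi_1$ there, with datum $\psi_1$. But $u_1<W$ on $\partial B\cap\overline\Omega$, while $u_1>W$ at the center of $B$. This contradicts (H5).

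*Step 2: separation.* For $(u,\chi,\psi)\in\mathcal F_\lambda$ put $r=\lambda u(z)-e$. By Step 1, the pairs
$$
(\chi-r,\ \psi-g-\theta r)
$$
form a convex subset of $C(\overline\Omega)\times C(\partial\Omega)$.

This set misses the open cone of pairs of strictly negative functions. Otherwise there would be a triple and a number $r'<r$ with $\chi\le r'$ and $\psi\le g+\theta r'$. If $\lambda>0$, then $u-r'/\lambda$ is a subsolution of (P$_\lambda$), and comparison at $z$ gives $r\le r'$, a contradiction. If $\lambda=0$, then $F[u]\le r'<c$, contrary to the minimality of $c$ in Lemma 2.

By the Hahn–Banach and Riesz theorems, there are finite nonnegative measures $m$ on $\overline\Omega$ and $\nu$ on $\partial\Omega$, not both zero, such that
$$
(|m|+\theta|\nu|)\,r\le\langle m,\chi\rangle+\langle\nu,\psi-g\rangle
\qquad\text{on }\mathcal F_\lambda .
$$
The factor $|m|+\theta|\nu|$ is positive. This is clear in case (D). In cases (S) and (N) there is a triple with $\psi=g-1$, so $m=0$ would force $\nu=0$. To obtain this triple in case (N), take for $u$ a suitable multiple of a mollified $C^1$ defining function of $\Omega$.

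Normalize so that $|m|+\theta|\nu|=1$, and put $\ell=e-\langle\nu,g\rangle$. Then
$$
\lambda u(z)\le\ell+\langle m,\chi\rangle+\langle\nu,\psi\rangle
\qquad\text{on }\mathcal F_\lambda . \tag{4}
$$

*Step 3: adding the control variable.* Call a nonnegative measure on $\overline\Omega\times\mathcal A$ a *lift* if it has compact support and its first marginal is $m$. If a lift $\mu$ satisfies $\langle\mu,L\rangle=\ell$, then by (4) the pair $(\mu,\nu)$ is admissible and has cost $e$. Lifts form a convex set, so it suffices to find lifts $\mu_\pm$ with
$$
\langle\mu_-,L\rangle\le\ell\le\langle\mu_+,L\rangle .
$$

Any compact subset of $\overline\Omega\times\mathcal A$ that projects onto $\overline\Omega$ carries a lift. To see this, approximate $m$ by finitely supported measures, lift their atoms to the set, and take a weak limit.

The function $L_-(x)=\min_\alpha L(x,\alpha)=-F(x,0,0)$ is continuous. By (H4), the set $\{L=L_-\}$ is compact and projects onto $\overline\Omega$. Let $\mu_-$ be a lift carried by it. Inserting $(0,-L_-,0)$ in (4) gives $\ell\ge\langle m,L_-\rangle=\langle\mu_-,L\rangle$.

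For $\mu_+$ there are three cases.

* *$\mathcal A$ is compact.* The function $L_+(x)=\max_\alpha L(x,\alpha)$ is continuous, and $F(x,2p,2X)\le2F(x,p,X)+L_+(x)$. Hence $(2v,2\kappa+L_+,2g)\in\mathcal F_\lambda$. Since $\kappa=0$ or $|m|=1$, inequality (4) gives $2\ell\le\ell+\langle m,L_+\rangle$. Take a lift $\mu_+$ carried by $\{L=L_+\}$.

* *$\mathcal A$ is not compact and $m\ne0$.* By (H4) there is $\alpha$ with $\min_xL(x,\alpha)\ge\ell/|m|$. Take the lift $\mu_+$ carried by $\overline\Omega\times\{\alpha\}$.

* *$m=0$.* Then we are in case (D) with $\lambda>0$. By (4), $\lambda u(z)\le\ell+\langle\nu,u\rangle$ for all smooth $u$, and hence for all continuous $u$. Taking $u=2v$ and using $v\le g$ on $\partial\Omega$ gives $2\ell\le\ell$. Take $\mu_+=0$.

This proves parts 1 and 2.

For part 3, taking $\chi=c$ gives $\langle\mu,L\rangle\ge-c|\mu|\ge-c$. If $c=0$, the zero measure attains this bound. If $c>0$, then by Lemma 2, $c$ is the least real $d$ for which some $u$ satisfies $F[u]\le d$. This inequality has the same meaning in cases (D) and (S), and its minimality is the only property of $c$ used in the proof of part 2. That proof, in case (S), therefore gives a minimizing probability measure. ∎
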